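# Chaos in the two-step nonautonomous Hopf bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Arnold's two-step scenario for the forced Hopf bifurcation, an attracting point becomes first an arc and then a disc bounded by an invariant circle. This has been proved for models without shear. We show that with shear the first step already produces chaos.

For analytic two-frequency forcing, we determine exactly when a zero solution with nonzero exponents is accumulated by horseshoes. If the Sacker–Sell spectrum is a nondegenerate interval and the rotation number is nonresonant, this happens for every nonzero shear and every parameter between the two steps.

For the Duffing–van der Pol oscillator with white noise, the example from which the scenario arose, we prove that at every parameter where the origin is unstable the attractor has positive entropy and is not locally connected. No random invariant circle surrounds the origin.

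## 1. Introduction

### 1.1. The problem and previous results

Parametric forcing can split the real part of a complex pair of eigenvalues into two Lyapunov exponents $\lambda_-<\lambda_+$. A Hopf bifurcation then takes two steps, one for each change of sign. This scenario was proposed in [ASS] and [Ar, §9.4] on the basis of simulations of the noisy Duffing–van der Pol oscillator, which suggested that an invariant circle splits off at the second step. Later computations by Keller and Ochs [KO] indicated a more complicated attractor. Anagnostopoulou, Jäger and Keller [AJK] single out the structure of the split-off set as an open problem.

The rigorous descriptions of the attractor known to us concern models without *shear*, in which lines through the origin are mapped to lines.

- In [AJK], the fibres of the attractor are shown to be points, then segments, then discs.
- Núñez and Obaya [NO] treat $y'=A(\omega\cdot t)y-k(|y|)y$. They find Li–Yorke chaos at a single critical parameter, for special linear parts and for $k$ vanishing near $0$. Over a quasi-periodic base this chaos has zero entropy.

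Shear is known to produce positive Lyapunov exponents under kicks or noise when it is large [WY, ELR, CE, Ba]. Those results do not concern the two-step scenario. Variational constructions of chaotic solutions for almost periodic equations, such as [CMN], assume a uniformly hyperbolic equilibrium and a nondegeneracy condition on its homoclinic solutions.

### 1.2. Quasi-periodic forcing

Let $\omega\cdot t=\omega+t(1,\alpha)$ on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, where $\alpha$ is irrational and

$$\lim_{k\to\infty}\tfrac1k\log\|k\alpha\|=0. \tag{1}$$

Here $\|\cdot\|$ is the distance to $\mathbb Z$. Every Diophantine number satisfies (1). Consider

$$y'=A(\omega\cdot t)y+N(\omega\cdot t,y),\qquad y\in\mathbb R^2. \tag{2}$$

The matrix $A$ is real analytic. The map $N$ and its $y$-derivatives up to order four are continuous, and $N=N_3+O(|y|^4)$ with $N_3$ homogeneous cubic in $y$.

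Let $J$ be the rotation by $\pi/2$, and write $u\wedge v=\det(u,v)$. We say that (2) has **positive shear** if:

- **(S1)** $y\wedge N(\omega,y)\ge0$ for all $\omega$ and all small $y$;
- **(S2)** $y(t)\wedge N_3(\omega\cdot t,y(t))\not\equiv0$ for every $\omega$ and every nonzero solution of $y'=A(\omega\cdot t)y$.

Negative shear is defined by reversing the inequality.

Let $A_0$ be the traceless part of $A$, and $L\ge0$ its Lyapunov exponent. The exponents of $A$ are $\lambda_\pm=\lambda_0\pm L$, where $\lambda_0=\frac12\int\operatorname{tr}A$. Put

$$\mathcal S=\{\nu\in\mathbb R:\ A_0+\nu J\text{ has no exponential dichotomy}\}.$$

Let $\mathcal K_\delta$ be the compact invariant set of pairs $(\omega,y)$ whose solution satisfies $|y(t)|\le\delta$ for all $t\in\mathbb R$.

**Theorem A.** *Assume (1), positive shear, and $\lambda_\pm\ne0$.*

**(i)** *Suppose that $\lambda_-<0<\lambda_+$ and that $\mathcal S$ accumulates at $0$ from the right. Then, for every $\delta>0$, the flow on $\mathcal K_\delta$ has positive topological entropy. Moreover, for almost every $\omega$, the fibre of $\mathcal K_\delta$ over $\omega$ contains:*

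1. *a nonzero solution decaying exponentially as $t\to\pm\infty$;*
2. *a horseshoe: there are $r>0$ and increasing times $t_j=O(|j|)$, $j\in\mathbb Z$, such that each word $(i_j)\in\{0,1\}^{\mathbb Z}$ is realized by a solution with $|y(t_j)|\le r$ when $i_j=0$ and $|y(t_j)|\ge2r$ when $i_j=1$;*
3. *an uncountable Li–Yorke scrambled set.*

**(ii)** *In all other cases, for small $\delta$ the only invariant probability measure on $\mathcal K_\delta$ is Lebesgue measure on $\mathbb T^2\times\{0\}$. In particular the entropy is zero.*

A reflection of the plane gives the same theorem for negative shear, with "left" in place of "right".

**Corollary.** *Assume (1), and suppose that the Sacker–Sell spectrum of $A$ is a nondegenerate interval $[\lambda_-,\lambda_+]$. Consider the forced Hopf normal form*

$$y'=(A(\omega\cdot t)+\varepsilon I)y-|y|^2y+b|y|^2Jy .$$

*If the rotation number of $A$ is not in $\pi(\mathbb Z+\alpha\mathbb Z)$, the conclusions of Theorem A(i) hold for every $b\neq0$ and every $\varepsilon\in(-\lambda_+,-\lambda_-)$. For an arbitrary rotation number, they hold for these $\varepsilon$ and all $b$ of at least one sign. For $b=0$ the entropy is zero.*

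### 1.3. White noise

Consider

$$\ddot x=(a+\sigma\dot W)x+\beta\dot x-x^3-x^2\dot x,\qquad a,\beta\in\mathbb R,\quad\sigma\ne0. \tag{3}$$

This equation generates a cocycle $\varphi_t(\omega)$ of embeddings of the plane over the Wiener shift $\vartheta_t$. It has a compact connected random attractor $\mathcal A(\omega)$.

A random compact set $Z$ is *invariant* if $\varphi_t(\omega)Z(\omega)=Z(\vartheta_t\omega)$. Let $s(T,\epsilon,Z(\omega))$ be the largest number of points of $Z(\omega)$ whose orbits are pairwise $\epsilon$-separated at some time in $[0,T]$. Let $\lambda_+$ be the top exponent of the origin.

**Theorem B.** *Suppose $\lambda_+>0$. Let $Z$ be the attractor $\mathcal A$, or any invariant random compact set that separates the origin from infinity. Then there is $\epsilon>0$ such that, almost surely,*

$$\limsup_{T\to\infty}\tfrac1T\log s(T,\epsilon,Z(\omega))>0$$

*and $Z(\omega)$ is not a locally connected continuum. In particular, the attractor is neither an arc nor a disc, and no random invariant Jordan curve surrounds the origin.*

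The hypothesis covers all parameters past the first step, including those past the second. It holds for every $\beta>0$, however weak the noise, since $\lambda_++\lambda_-=\beta$. Thus the circle picture is false for the equation that suggested it.

The chaos in both theorems is topological. We make no claim about Lyapunov exponents of Lebesgue-typical initial conditions. Theorem A does not treat the two critical parameters, or the quasi-periodic attractor away from the origin.

**Methods.** The main step for Theorem A is Proposition 5. It finds phases at which the Oseledets directions meet at an angle of prescribed sign that is small compared with a high power of the reciprocal Pesin constant. Such near-tangencies are familiar from perturbative constructions [Yo, Bj]; here no perturbative assumption is made. Large deviations and zero counting follow ideas of [BG, GS1, GS2]. The passage from a homoclinic crossing to a horseshoe follows ideas of [BW, Gu]. Theorem B combines saturation of control systems [JK] with a branching argument in backward time.

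## 2. Near-tangencies of the linear system

Let $U_\nu(t,t';\omega)$ be the evolution operator of $A_0(\omega\cdot t)+\nu J$. We omit $\nu$ or $t'$ when they are zero. Furman's theorem [Fu] gives $\frac1t\max_\omega\log\|U(t;\omega)\|\to L$. By continuity and submultiplicativity, for each $\kappa>0$,

$$\|U_\nu(t,t';\omega)\|\le C_\kappa e^{(L+\kappa)|t-t'|}\quad\text{when }|\nu|+|\operatorname{Im}\omega|\text{ is small enough}. \tag{4}$$

Put $M_m(z)=U(m;(0,z))$ and $F_m=\operatorname{tr}(M_m^TM_m)$. The function $F_m$ is holomorphic, $1$-periodic, and bounded by $e^{Cm}$ in a fixed strip. On $\mathbb R$ it satisfies $F_m\ge2$ and $\|M_m\|^2\le F_m\le2\|M_m\|^2$. By Jensen's formula,

$$F_m\text{ has at most }C_0m\text{ zeros modulo }1\text{ in a fixed smaller strip}. \tag{5}$$

The following large deviation estimate is of a known type. We prove it in the form we need.

**Lemma 1.** *For each $\kappa>0$ there is $c>0$ such that, for large $m$ and $|t|$,*

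$$\big|\{x:\|M_m(x)\|<e^{(L-\kappa)m}\}\big|\le e^{-cm},\qquad \big|\{\omega:\|U(t;\omega)\|<e^{(L-\kappa)|t|}\}\big|\le e^{-c|t|}.$$

*Proof.* Every $\omega$ equals $(0,x)\cdot t_0$ with $0\le t_0<1$, and $\|U^{-1}\|=\|U\|$. So it suffices to prove the first estimate. Write

$$\phi(z):=\tfrac1m\log|F_m(z)|=\tfrac1m\sum_\zeta\log|\sin\pi(z-\zeta)|+h_m(z),$$

summing over the zeros in (5). The functions $\phi$ are subharmonic, uniformly bounded above, and nonnegative on $\mathbb R$. Hence they are bounded in $L^1_{\rm loc}$, as are the sums. The harmonic functions $h_m$ are therefore uniformly Lipschitz on $\mathbb R$.

Fix a small $\eta>0$ and let $k=\lfloor\eta m\rfloor$. Exclude those $x$ for which $\|x+j\alpha-\operatorname{Re}\zeta\|<e^{-\eta k}$ for some $\zeta$ and some $0\le j<k$. The excluded set has exponentially small measure. We claim that for the remaining $x$ and every $\zeta$,

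$$\sum_{j<k}\log^+\frac{\eta}{\|x+j\alpha-\operatorname{Re}\zeta\|}\le(17\eta+o(1))k. \tag{6}$$

Let $q\le k<q'$ be consecutive continued fraction denominators of $\alpha$. By (1), $\log q'=o(q)$. Divide the indices into at most $2k/q$ blocks of at most $q$ consecutive integers. Within a block the points are $1/(2q)$-separated. Apart from its point nearest to $\operatorname{Re}\zeta$, a block therefore contributes at most $2\sum_{i\ge1}\log^+(4q\eta/i)\le8q\eta$.

All $k$ points are $1/(2q')$-separated. So the nearest points of the blocks contribute at most $(2k/q)\log(4q')+\eta k$ in total. This proves (6).

Now truncate each $\log|\sin\pi(x-\zeta)|$ from below at $\log\eta$. The truncated functions and the $h_m$ are equicontinuous, so their orbit averages converge uniformly to their integrals. By (5) and (6),

$$\tfrac1k\sum_{j<k}\phi(x+j\alpha)\ge\int\phi-C\eta\ge2L-C\eta .$$

Since $|\phi(x+\alpha)-\phi(x)|\le C/m$, it follows that $\phi(x)\ge2L-C'\eta$. ∎

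### 2.1. Profiles and critical times

For the rest of this section $L>0$. A *scaled sequence* is a sequence $(\omega_n,\nu_n)$, indexed by real numbers $n\to\infty$, with $\nu_n$ exponentially small in $n$. Write $U_n$ for its evolution operators. We pass to subsequences freely. By Arzelà–Ascoli we may assume that

$$G(\tau,\tau')=\lim\tfrac1n\log\|U_n(\tau n,\tau'n)\|$$

exists locally uniformly. By (4), $G(\tau,\tau')\le L|\tau-\tau'|$.

Call the interval between $\tau$ and $\tau'$ *full* if equality holds. By subadditivity, subintervals of full intervals are full. A time is *regular* if it has a full neighbourhood, and *critical* otherwise.

A *profile* is a locally uniform limit $f(\tau)=\lim\frac1n\log|v_n(\tau n)|$, where $v_n$ are solutions of the corresponding linear systems, normalized by $|v_n(0)|=1$. Profiles are $L$-Lipschitz. If a profile is affine with slope $\pm L$ on an interval, that interval is full.

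Two scaled sequences are *$d$-close* if $|\omega_n-\omega_n'|+|\nu_n-\nu_n'|=O(e^{-dn})$, where $d>0$.

**Lemma 2.**

**(a)** *On an interval of regular times, every profile is convex, with slopes in $\{-L,L\}$.*

**(b)** *There is $c_0=c_0(A)>0$ such that $d$-close sequences have the same $G$ on intervals of length at most $c_0d$. In particular they have the same critical times. If solutions for the two sequences are parallel at time $\tau n$, their profiles differ by a constant near $\tau$.*

*Proof.* (a) On a full interval, let $u_n,s_n$ be the most expanded and most contracted solutions, orthonormal at the initial time. By (4) and their values at the endpoints, they grow and decay at rate $L$ throughout, up to factors $e^{o(n)}$. Thus $|u_n||s_n|=e^{o(n)}$, while $|u_n\wedge s_n|=1$. It follows that

$$|pu_n+qs_n|=e^{o(n)}\max(|pu_n|,|qs_n|)$$

for all $p,q$. Locally, every profile is therefore the maximum of one or two affine functions with slopes $\pm L$.

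(b) By Gronwall's inequality, $\|U_n'(t,t')U_n(t,t')^{-1}-I\|\le Ce^{-dn+C|t-t'|}$. This tends to zero for $|t-t'|\le c_0dn$. ∎

**Lemma 3.** *A scaled sequence has finitely many critical times.*

*Proof.* By Lemma 2(b) and a bounded time shift, assume $\nu_n=0$ and $\omega_n=(0,x_n)$. Let $\tau_1,\dots,\tau_p$ be critical times, more than $3h$ apart, and put $m=\lfloor3hn\rfloor$.

Consider the integers $j$ with $j/n\in[\tau_i-2h,\tau_i-h]$ for some $i$. The interval $[j,j+m]$ contains $n[\tau_i-h/2,\tau_i+h/2]$, and $[\tau_i-h/2,\tau_i+h/2]$ is not full. Hence there is $\kappa>0$ such that, for large $n$ and all these $j$,

$$\log F_m(x_n+j\alpha)\le2(L-10\kappa)m .$$

By (1), the points $x_n+j\alpha$ are centres of discs that are disjoint modulo $1$ and have radius $r_n=e^{-o(n)}\to0$. By (4), the function $g=2(L+\kappa)m-\log|F_m|$ is nonnegative on these discs. At each centre $g\ge22\kappa m$. By Lemma 1, within $r_n/2$ of each centre there is a real point where $g\le4\kappa m$.

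If $F_m$ had no zero in one of the discs, Harnack's inequality would give $22\kappa m\le12\kappa m$. So each disc contains a zero. Now (5) gives $p(hn-1)\le3C_0hn$, and hence $p\le3C_0$. ∎

### 2.2. Sharp peaks

**Proposition 4.** *If $\mathcal S$ accumulates at $0$ from the right, there is a scaled sequence with $\nu_n=e^{-n}$ that has the profile $-L|\tau|$.*

*Proof.* Fix $K\ge1$. It suffices to find such a sequence with a profile satisfying $f(\pm K)\le-LK+1/K$. Such a profile is within $1/K$ of $-L|\tau|$ on $[-K,K]$, so a diagonal choice finishes the proof.

*Step 1: a starting sequence.* Over a minimal base, absence of an exponential dichotomy implies that some system has a nonzero bounded solution [SS]. After shifting time, we obtain $\ell\to\infty$, points $\omega_\ell$, and solutions $w_\ell$ for $\nu=e^{-\ell}$ with $|w_\ell(0)|=1$ and $|w_\ell|\le2$.

By Lemma 3, the critical set $\mathcal C$ of this sequence is finite, say $\mathcal C\subset(-D,D)$. The profile of $w_\ell$ is nonpositive. By Lemma 2(a), it has slope $L$ on $(-\infty,-D]$ and slope $-L$ on $[D,\infty)$.

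Choose $r>0$ so that $2Kr$ is smaller than $1$ and than all distances between critical times. Choose $R>\max(1,D,2LDK)$, and put $T=KR+1$.

*Step 2: continuing the eigenvalue.* Adding $\nu J$ adds $\nu$ to the angular velocity. Hence, for each $\omega$, there is a unique $\nu(\omega)$ for which some solution $v_\omega$ has the same lifted angles as $w_\ell$ at both times $\pm T\ell$. The function $\nu(\omega)$ is continuous, and $\nu(\omega_\ell)=e^{-\ell}$.

Suppose that, for some $d>0$,

$$|\omega_\ell'-\omega_\ell|\le e^{-d\ell},\qquad|\nu(\omega_\ell')|\le e^{-r\ell}. \tag{7}$$

By Lemma 2(b), the new sequence has critical set $\mathcal C$, and the profile $f$ of $v_{\omega_\ell'}$ has slope $\mp L$ near $\pm T$. By convexity,

$$f'=L\ \text{ on }(-T,-D),\qquad f'=-L\ \text{ on }(D,T). \tag{8}$$

The maximum of $f$ on $[-T,T]$ is therefore attained at some $\tau_0\in\mathcal C$. On each adjacent interval of length $2Kr$, the function $f$ is convex, has slopes $\pm L$, and is at most $f(\tau_0)$. Consequently

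$$f(\tau_0+\tau)=f(\tau_0)-L|\tau|\qquad(|\tau|\le Kr). \tag{9}$$

*Step 3: the eigenvalue must move.* For $P,Q\in SL_2(\mathbb R)$ and a unit vector $v$, expansion in the basis $v,Jv$ gives

$$\|PQ^{-1}\|\le|Pv|\,\|Q\|+\|P\|\,|Qv|.$$

Put $h=\min(Kr,c_0r/2)$, which does not depend on $d$. The inequality, (4) and (9) show that $G(\tau_0+h,\tau_0-h)=0$ for any sequence satisfying (7). By Lemma 2(b), the same holds for $(\omega_\ell',0)$.

By Lemma 1, however, outside a set of $\omega$ of measure $e^{-c\ell}$ we have

$$\|U((\tau+h)\ell,(\tau-h)\ell;\omega)\|\ge e^{Lh\ell}\quad\text{for all }\tau\in\mathcal C.$$

Take $d<c/2$, and choose such a point within $e^{-d\ell}$ of $\omega_\ell$. At that point $|\nu|>e^{-r\ell}$ for large $\ell$. By the intermediate value theorem, there are points $\omega_\ell'$ satisfying (7) for which $\nu(\omega_\ell')$ equals $e^{-r\ell}$ or $e^{-R\ell}$.

*Step 4: changing scale.* Pass to a subsequence on which the same alternative holds. In the first case take $n=r\ell$ and shift time by $\tau_0\ell$. Then (9) gives the required profile. In the second case take $n=R\ell$. By (8), the new profile at $\pm K$ is $f(\pm KR)/R\le-LK+2LD/R\le-LK+1/K$. ∎

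### 2.3. The angle

**Proposition 5.** *Suppose that $\mathcal S$ accumulates at $0$ from the right, and let $0<\kappa<L$. For arbitrarily large $H$ there is a set $E$ of positive measure with the following property. For each $\omega\in E$ there are unit vectors $u,s$ such that*

$$|U(t;\omega)s|,\ |U(-t;\omega)u|\le He^{-(L-\kappa)t}\qquad(t\ge0),$$

*and $s$ is obtained from $u$ by a counterclockwise rotation through an angle $\eta\in(0,H^{-13})$.*

*Proof.* Take $\omega_n$, $\nu=e^{-n}$ and solutions $v=v_n$ from Proposition 4. All nonzero times are regular.

Let $E_n$ consist of those $\omega$ within $e^{-2n}$ of $\omega_n$ for which $\|U(\pm m;\omega)\|\ge e^{(L-\kappa/3)m}$ for every integer $m\ge Tn$. By Lemma 1, if $T\ge1/L$ is a sufficiently large constant, then $E_n$ has positive measure for large $n$. The estimates below hold along any choice of points in $E_n$, and hence uniformly on $E_n$.

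The most contracted directions of $U(m)$ and $U(m+1)$ differ by $O(\|U(m)\|^{-2})$. They therefore converge to the direction of a unit vector $s$. By (4), $s(t)=U(t)s$ satisfies $|s(t)|\le Ce^{-(L-\kappa)t}$ for $t\ge Tn$. By Lemma 2, its profile on $[0,\infty)$ is convex with slopes $\pm L$. Being bounded above, it equals $-L\tau$. Thus

$$|s(t)|\le e^{o(n)-(L-\kappa)t}\quad(t\ge0),\qquad |s(t)|,\ |v(t)|=e^{-Lt+o(n)}\quad(0\le t\le2Tn).$$

The coefficient matrices for $v$ and $s$ differ by $\nu J+O(\nu^2)$. Hence

$$(v\wedge s)'=-\nu\langle v,s\rangle+O(\nu^2)|v||s| .$$

Integrating from $t$ to $2Tn$ gives $|v\wedge s|\le e^{-n+o(n)}|v||s|$ for $0\le t\le Tn$. So we can choose the sign of $s$ such that $\langle v,s\rangle=(1+o(1))|v||s|$ on $[0,Tn]$. Integrating again,

$$v(0)\wedge s=(1+o(1))\,\nu\int_0^{Tn}|v||s|\,dt+O(e^{-2n+o(n)}).$$

This quantity is positive and equals $e^{-n+o(n)}$.

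The same argument on $(-\infty,0]$ gives a unit vector $u$ close to $v(0)$, with the corresponding decay, such that $u\wedge v(0)$ is positive and equals $e^{-n+o(n)}$. Hence $\eta=e^{-n+o(n)}>0$. Take $H=e^{n/26}$. ∎

## 3. Proof of Theorem A(i)

### 3.1. Stable curves

We state the next lemma in a form that also applies to white noise.

**Lemma 6.** *Let $\Phi(t)=g(t)U(t)$ be continuous on $[0,\infty)$, with $\Phi(0)=I$, $g>0$ and $\det U=1$. Let $L\ge0$, $\lambda=L-\lambda_0>0$ and $0<\kappa\le\lambda/8$. Suppose that, for a unit vector $s$ and $s(t)=U(t)s$,*

$$\|U(t)\|\le C_1e^{(L+\kappa)t},\qquad|\log g(t)-\lambda_0t|\le C_1+\kappa t,\qquad|s(t)|\le He^{-(L-\kappa)t}.$$

*Let $N(t,y)=N_3(t,y)+O(|y|^4)$ have uniformly bounded $y$-derivatives up to order four near $0$. If $H$ is large, the equation $(\Phi^{-1}y)'=\Phi^{-1}N(t,y)$ has solutions $y_c$, continuous in $c\in[-H^{-6},H^{-6}]$, such that*

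$$|y_c(t)|\le CH|c|e^{-\lambda t/2},\qquad y_c(0)=cs-\psi(c)Js,\qquad\psi(c)=I_sc^3+O(H^5c^4).$$

*Here $I_s=\int_0^\infty g^2\,s(t)\wedge N_3(t,s(t))\,dt=O(H^4)$. The constants depend only on $C_1$, $\lambda$ and $N$.*

*Proof.* Put $w(t)=U(t)Js$, so that $s(t)\wedge w(t)=1$. Define

$$\mathcal G(t,t')z=\frac{g(t)}{g(t')}\begin{cases}(z\wedge w(t'))\,s(t),&t'<t,\\ -(s(t')\wedge z)\,w(t),&t'>t.\end{cases}$$

In both cases

$$\|\mathcal G(t,t')\|\le CHe^{-\lambda(t-t')+2\kappa(t+t')}\le CHe^{-3\lambda t/4+5\lambda t'/4}.$$

Fixed points of

$$y\mapsto c\,g(t)s(t)+\int_0^\infty\mathcal G(t,t')N(t',y(t'))\,dt'$$

solve the equation. Use the norm $\sup_te^{\lambda t/2}|y(t)|$. The first term has norm at most $CH|c|$. On the ball of twice that radius, the integral term has Lipschitz constant $O(H^3c^2)$. So there is a fixed point $y_c$, continuous in $c$, at distance $O(H^4|c|^3)$ from $cgs$. It follows that

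$$N(t,y_c)=c^3g^3N_3(t,s(t))+O(H^4c^4e^{-3\lambda t/2}).$$

Evaluating the fixed point equation at $t=0$ gives the formula for $\psi$. ∎

### 3.2. A homoclinic crossing

Apply Proposition 5 with $\kappa=\frac18\min|\lambda_\pm|$. For $\omega\in E$, apply Lemma 6 in forward and in backward time. The bound on $g=\exp\frac12\int\operatorname{tr}A$ follows from unique ergodicity.

By (S1), the integrand of $I_s$ is nonnegative. By (S2) and compactness, its integral over a sufficiently long fixed interval is at least some $b_0>0$, independent of $\omega$ and $s$. The same holds in backward time.

Put $c_*=H^{-6}$. For large $H$ we obtain a stable curve and an unstable curve,

$$\Sigma=\{cs-\psi_s(c)Js:0<c<c_*\},\qquad z(c)=cu+\psi_u(c)Ju\quad(0<c<c_*),$$

where $\frac12b_0c^3\le\psi_s(c),\psi_u(c)\le CH^4c^3$. Their forward and backward orbits, respectively, decay exponentially and have size $O(H^{-5})<\delta$.

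Write $z(c)=p(c)s+q(c)Js$. Then

$$p=c\cos\eta+\psi_u\sin\eta,\qquad q=-c\sin\eta+\psi_u\cos\eta .$$

For $0<c\le c_*/2$ we have $0<p<c_*$. The signed offset $q+\psi_s(p)$ of $z(c)$ from $\Sigma$ is negative for small $c$, because $\eta>0$. At $c=c_*/2$ it is at least

$$c\big(-H^{-13}+\tfrac1{16}b_0H^{-12}\big)>0.$$

So a compact arc $\Gamma$ of the unstable curve, not containing $0$, passes from one side of $\Sigma$ to the other. In particular $\Gamma$ meets $\Sigma$, which gives assertion 1 for $\omega\in E$.

### 3.3. The horseshoe

We use standard Pesin charts [KH, Theorem 6.2.8 and Supplement, §§2–3]. They are obtained by diagonalizing the linear part with a tempered change of coordinates, rescaling by a slowly varying factor, and using the offsets from the stable and unstable graphs as coordinates.

Precisely, put $Q=[-1,1]^2$ and $\chi=\frac14\min|\lambda_\pm|$. There are $\mu>1$ and, for almost every $\omega$, plane homeomorphisms $\Psi_\omega$, measurable in $\omega$, with these properties.

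- **(P1)** $|\Psi_\omega(z)|\le|z|$. Solutions starting in $\Psi_\omega(Q)$ remain in $\{|y|<\delta\}$ for unit time. For large $|k|$, the set $\Psi_{\omega\cdot k}(Q)$ contains the disc of radius $e^{-\chi|k|}$ about $0$.
- **(P2)** In the charts, the time-one map $(\xi,\zeta)\mapsto(\xi',\zeta')$ satisfies $|\xi'|\ge\mu|\xi|$ and $|\zeta'|\le|\zeta|/\mu$ on $Q$. Also $\operatorname{sign}\xi'=\pm\operatorname{sign}\xi$, with the sign depending only on $\omega$.

Fix a typical $\omega\in E$. By (P1) there is an integer $m$ such that the orbits of $\overline\Sigma$ lie in the open squares at all integer times $\ge m$, and the orbits of $\Gamma$ do so at all integer times $\le-m$. By (P2), the image of $\Sigma$ at time $m$ is an open interval in $\{\xi=0\}$. The image of $\Gamma$ at time $-m$ lies in $\{\zeta=0\}$.

Take a strip $\{p_0\le p\le p_1,\ |q+\psi_s(p)|\le\epsilon'\}$, where $[p_0,p_1]\subset(0,c_*)$ contains the $p$-coordinates of $\Gamma$ in its interior. For small $\epsilon'$, its orbits stay in $\{|y|<\delta\}$ up to time $m$. Its image at time $m$ then lies in the open square and meets $\{\xi=0\}$ only in the image of $\Sigma$. Since the flow map is open, the two halves of the strip go to opposite sides of $\{\xi=0\}$.

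A subarc of $\Gamma$ inside the strip joins the two halves. At time $-m$ this subarc is a segment $I_1\times\{0\}$ with $0\notin I_1$. Let $I_0$ be a sufficiently small closed interval centred at $0$. For small $\epsilon$ and suitable $r>0$, the rectangles $R_i=I_i\times[-\epsilon,\epsilon]\subset Q$ at time $-m$ have the following properties.

- For time $2m$ their orbits stay in $\{|y|<\delta\}$, and they end in the open square. The orbits of $R_0$ lie in the open squares at all intermediate integer times.
- The two vertical sides of each $R_i$ end in $\{\xi<-\epsilon\}$ and $\{\xi>\epsilon\}$, in some order.
- In the original coordinates, $R_0\subset\{|y|<r\}$ and $R_1\subset\{|y|>2r\}$.

These conditions are open, so the data $m,I_0,I_1,\epsilon,r$ can be chosen rational. Hence one choice of data works on a set $E'$ of initial phases of positive measure.

Call a path in $Q$ *long* if it joins $\{\xi\le-\epsilon\}$ to $\{\xi\ge\epsilon\}$. Choose $k_0$ with $\mu^{-k_0}<\epsilon$. By (P2), for each $k\ge k_0$, a long path has a subpath that stays in the squares for $k$ steps and then joins $\xi=-1$ to $\xi=1$ inside $\{|\zeta|\le\epsilon\}$. If the phase is then in $E'$, this image has a subpath across $R_0$ and another across $R_1$. After $2m$ further steps, each of these is long again.

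By Birkhoff's theorem, almost every point of $E'$ has integer return times $t_j=O(|j|)$, $j\in\mathbb Z$, with gaps at least $2m+k_0$. By induction, every finite word is realized by an orbit that visits $R_{i_j}$ at time $t_j$ and stays in $\{|y|\le\delta\}$ in between. Compactness gives every two-sided word. This proves assertion 2, and positive entropy follows.

For assertion 3, take uncountably many words that vanish except at square indices, any two of which differ infinitely often. The corresponding orbits are at distance at least $r$ infinitely often. During a long common run of zeros they all stay in the charts. By (P1) and (P2), in the middle of the run they are arbitrarily close to $0$. So they form a scrambled set.

Assertions 1–3 are invariant along orbits of the base flow. By ergodicity they hold for almost every $\omega$. ∎

## 4. The converse and the corollary

**Proof of Theorem A(ii).** If $\lambda_\pm$ have the same sign, (4) makes the origin uniformly exponentially stable in forward or backward time. Then $\mathcal K_\delta=\mathbb T^2\times\{0\}$ for small $\delta$.

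Otherwise $\lambda_-<0<\lambda_+$, and $A_0+\nu J$ has a dichotomy for $0<\nu\le\nu_0$. Its unstable and stable directions $u_\nu(\omega),s_\nu(\omega)$ are continuous and distinct. Lift them at each $\omega$ so that $s_\nu<u_\nu<s_\nu+\pi$. Comparison of the angular equations shows that $u_\nu$ increases and $s_\nu$ decreases with $\nu$.

Their limits $u_0,s_0$ as $\nu\downarrow0$ are measurable invariant line fields for $A_0$. By bounded convergence their exponents are respectively $\ge0$ and $\le0$. Since $L>0$, they are the Oseledets directions almost everywhere.

Fix a small $\nu$. Take $\delta$ so small that $0\le y\wedge N\le\nu|y|^2$ for $|y|\le\delta$. On $\mathcal K_\delta$, the angular velocity then lies between those of $A_0$ and $A_0+\nu J$. So the sector $[u_0,u_\nu]$ is forward invariant, and $[s_\nu,s_0]$ is backward invariant.

Suppose an ergodic measure on $\mathcal K_\delta$ gives no mass to the zero section. It projects to Lebesgue measure. If both sectors had measure zero, a typical orbit would stay in $(s_0,u_0)$ or in $(u_\nu,s_\nu+\pi)$ forever.

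In the first case its angle is trapped between $u_0$ and the angle of a linear solution. The ratio of its stable to its unstable component then tends to zero, contradicting Poincaré recurrence. The second case is the same, using the splitting of $A_0+\nu J$.

So one of the two sectors has full measure. The mean of $\frac d{dt}\log|y|$ is then

$$\lambda_++O\Big(\int|u_\nu-u_0|+\delta^2\Big)\qquad\text{or}\qquad\lambda_-+O\Big(\int|s_\nu-s_0|+\delta^2\Big).$$

This is nonzero for small $\nu$ and $\delta$, whereas recurrence forces it to vanish. So no such measure exists, and the variational principle gives zero entropy. ∎

**Proof of the Corollary.** The spectral hypothesis means that $L>0$ and $0\in\mathcal S$. Also $y\wedge N=b|y|^4$.

The rotation number $\rho(\nu)$ of $A_0+\nu J$ is continuous and nondecreasing. It is locally constant exactly off $\mathcal S$, where its values lie in $\pi(\mathbb Z+\alpha\mathbb Z)$ [JM, GJ]. Hence $\mathcal S$ accumulates at $0$ from at least one side, and from both sides if $\rho(0)\notin\pi(\mathbb Z+\alpha\mathbb Z)$. Theorem A applies.

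For $b=0$, polar coordinates present the flow as an extension of the base by circle homeomorphisms, followed by an extension by monotone interval maps. Neither extension adds entropy. ∎

**Examples.** Theorem A applies to the stationary nonlinear Schrödinger equation

$$-x''+V(\omega\cdot t)x\pm x^3=Ex$$

with analytic $V$, since $y\wedge N=\pm x^4$. Changing $E$ by $h$ changes the angular velocity by at most $|h|$. Therefore part (i) holds, for both signs, at every spectral energy with positive Lyapunov exponent that is not a gap edge. For potentials with positive exponent, see [SoS]. By (10) below, Theorem A also applies to the Duffing–van der Pol equation with analytic quasi-periodic stiffness, when $\beta\ne-4$.

## 5. Proof of Theorem B

### 5.1. Preliminaries

The attractor is obtained by the method of [IS], as follows. Let $z$ be a stationary solution of $dz=-\mu z\,dt+\sigma\,dW$, with $\mu$ so large that $\mathbb Ez^2<1$. Put $w=\dot x+x^3/3-(\beta+3+z)x$. Then

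$$x'=w+(\beta+3+z)x-\tfrac13x^3,\qquad w'=-(3+z)w+\tfrac13zx^3+P_1(z)x,$$

for a polynomial $P_1$. By Young's inequality, $V=w^2+x^4$ satisfies $V'\le(z^2-1)V+P_2(z)$ for another polynomial $P_2$. This gives forward completeness and a compact pullback absorbing set. By [CDF], there is a compact connected invariant set $\mathcal A(\omega)$, determined by the past noise, that pullback attracts every bounded set.

From now on we use the coordinates $y=(x,v)$, where $v=\dot x+x^3/4$. With $\xi=a+\sigma\dot W$, equation (3) becomes

$$x'=v-\tfrac14x^3,\qquad v'=\xi x+\beta v-\tfrac14x^2v+P(x),\qquad P(x)=-(1+\tfrac\beta4)x^3+\tfrac1{16}x^5. \tag{10}$$

Let $B_r$ be the open disc of radius $r$ about $0$.

By Oseledets' theorem, Lemma 6 applies pathwise in backward time, with $\lambda=\lambda_+$. It gives a curve $\mathcal W(\omega)$ through $0$, determined by the past noise, whose backward orbits converge uniformly to $0$. In particular $\mathcal W\subset\mathcal A$.

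This curve is tangent to the unstable Oseledets line. That line is almost surely not vertical, because it is stationary and the zeros of $x(t)$ along a nonzero linear solution are isolated. (The exponents are distinct for $\sigma\neq0$; see [Ar, §9.4].)

We can therefore fix $R\ge1$ so that the following event $E$, determined by the past, has positive probability.

- **(E1)** $\mathcal A(\omega)\subset B_R$, and $\varphi_t(\vartheta_{-t}\omega)\overline B_4\subset B_R$ for all $t\ge R$.
- **(E2)** $\mathcal W(\omega)$ meets both $\{x\le-1/R\}$ and $\{x\ge1/R\}$. Its backward orbits lie in $B_1$ at all times $\le-R$.

### 5.2. The noise can produce any twist

Regard $\xi$ in (10) as a piecewise continuous control. Call a plane homeomorphism *attainable* if it is a locally uniform limit of control maps whose durations tend to zero. Compositions and locally uniform limits of attainable maps are attainable.

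The substitution $\tilde v=v-\sigma W(t)x$ shows that the solution map depends continuously on the path $W$. Wiener measure has full support, and a short control can be prolonged by $\xi=0$. Hence, for every compact-open neighbourhood $\mathcal U$ of an attainable map,

$$\mathbb P(\varphi_\tau\in\mathcal U)>0\quad\text{for all sufficiently small }\tau>0. \tag{11}$$

**Lemma 7.** *The maps $D_\Lambda(x,v)=(\Lambda x,v/\Lambda)$, $\Lambda>0$, are attainable. So are the twists given in polar coordinates by $T_t(r,\theta)=(r,\theta+tr^4)$, $t\ge0$.*

*Proof.* The control $\xi=k/\tau$, applied for time $\tau\to0$, gives $S_k(x,v)=(x,v+kx)$.

Next let $\chi(t)=\chi_0(t/\tau)$, where $\chi_0$ is smooth and positive, equal to $1$ near $0$ and to $\Lambda$ near $1$. Use $\xi=(\chi''-\beta\chi')/\chi$, and substitute $x=\chi X$, $v=\chi'X+V/\chi$. Equation (10) becomes

$$X'=\chi^{-2}V-\tfrac14\chi^2X^3,\qquad V'=\beta V-\tfrac14\chi^2X^2V+\chi P(\chi X). \tag{12}$$

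The coefficients are bounded independently of $\tau$. Letting $\tau\to0$ gives $D_\Lambda$.

Conjugating the flow with $\xi=0$ by $D_\Lambda$ gives (12) with $\chi\equiv\Lambda$. Run it for time $t\Lambda^2$ and let $\Lambda\to0$, or for time $16t\Lambda^{-6}$ and let $\Lambda\to\infty$. This shows that

$$S^*_t(x,v)=(x+tv,v)\qquad\text{and}\qquad(x,v)\mapsto(x,v+tx^5)$$

are attainable for $t\ge0$.

For $0<\phi<\pi$, the product $S_{-\tan(\phi/2)}S^*_{\sin\phi}S_{-\tan(\phi/2)}$ is the rotation by $-\phi$. So all rotations are attainable. Hence so are the forward flows of all rotated copies of the vector field $J\nabla(x^6/6)$.

Since $\sum_{j=0}^3\cos^6(\theta-j\pi/4)=5/4$, four of these copies sum to $\frac54|y|^4Jy$. The Lie–Trotter formula gives the twists. ∎

### 5.3. Folding

Let $\mathbb A_0=\{1\le|y|\le2\}$ and $\mathbb A_1=\{3\le|y|\le4\}$. A *crossing* of $\mathbb A_i$ is an arc from its inner to its outer boundary whose interior lies in the open annulus. Let $\Delta(\gamma)$ be the increment of the polar angle along a crossing $\gamma$.

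Lifts of crossings with disjoint interiors keep their order in the universal cover. Hence such crossings satisfy

$$|\Delta(\gamma)-\Delta(\gamma')|\le2\pi. \tag{13}$$

The map $T_t^{-1}$ subtracts $c_it$ from $\Delta$, where $c_0=15$ and $c_1=175$.

Put $\Lambda=6R$. For $j=0,1,2$, choose a neighbourhood $\mathcal U_j$ of $T_{3j}D_\Lambda$ such that every embedding $f\in\mathcal U_j$ has $\overline B_4$ in its image and satisfies

$$|D_\Lambda f^{-1}-T_{3j}^{-1}|<\tfrac12\quad\text{on }\overline B_4.$$

This is possible by Brouwer degree and uniform continuity.

**Lemma 8.** *Let $\omega\in E$ and $f\in\mathcal U_j$. Let $\gamma$ be a crossing of $\mathbb A_i$ with $|\Delta(\gamma)-3jc_i|\ge3\pi$. Then $f^{-1}\gamma$ meets both $\mathcal W(\omega)$ and the complement of $B_R$.*

*Proof.* The arc $D_\Lambda f^{-1}\gamma$ lies in $\{\frac12<|y|<5\}$ and turns through more than $2\pi$. It therefore meets the vertical axis both above $v=\frac12$ and below $v=-\frac12$. The preimages of these points under $D_\Lambda$ have norm greater than $3R$.

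The curve $D_\Lambda\mathcal W$ joins $x\le-6$ to $x\ge6$ within $|v|\le\frac16$. So the two curves meet. ∎

### 5.4. Branching

Let $Z$ be as in Theorem B. Let $Z^*(\omega)$ be the boundary of the unbounded component of $\mathbb R^2\setminus Z(\omega)$. Plane embeddings preserve bounded complementary components, so $Z^*$ is invariant. We claim that

$$\text{for almost every }\omega\in E,\text{ every arc from }\mathcal W(\omega)\text{ to }\mathbb R^2\setminus B_R\text{ meets }Z^*(\omega). \tag{14}$$

By recurrence, $Z$ lies in a fixed disc along a sequence of times tending to $-\infty$. So $Z\subset\mathcal A\subset B_R$, and it suffices to show that $\mathcal W$ avoids the unbounded component.

This is clear if $Z=\mathcal A$. Otherwise the origin lies in an invariant bounded component of the complement. By recurrence, that component contains a fixed disc about $0$ along a sequence of times tending to $-\infty$. It therefore contains $\mathcal W$. This proves (14).

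By (11), fix $\tau$ such that

$$p:=\mathbb P(E)\min_j\mathbb P(\varphi_\tau\in\mathcal U_j)>0.$$

Put $f_k=\varphi_\tau(\vartheta_{k\tau}\omega)$. Also fix any event $F$ with $\mathbb P(F)>1-p/2$; it will be used in §5.5.

Given $n$, let $\Gamma_n$ be the closed positive $x$-axis, and put $\Gamma_k=f_k^{-1}(\Gamma_{k+1})$ for $k<n$. Each $\Gamma_k$ is closed and is homeomorphic to a relatively open subset of a ray. Its component containing $0$ is unbounded, and so crosses both annuli. Distinct crossings of one annulus contained in $\Gamma_k$ have disjoint interiors.

Let $\Delta_i$ be the angle increment of the first crossing of $\mathbb A_i$ by $\Gamma_{k+1}$. Since $3c_i>10\pi$, for each $i$ at most one $j$ satisfies $|\Delta_i-3jc_i|<5\pi$. Let $j_k$ be the least index in $\{0,1,2\}$ excluded by neither annulus. By (13), *every* crossing contained in $\Gamma_{k+1}$ satisfies the angle hypothesis of Lemma 8 with $j=j_k$.

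Call $k\in\{0,\dots,n-1\}$ *good* if

$$\vartheta_{k\tau}\omega\in E,\qquad f_k\in\mathcal U_{j_k},\qquad\vartheta_{(k+1)\tau}\omega\in F.$$

The first event, the map $f_k$, and the index $j_k$ depend on the noise in three disjoint time intervals. They are therefore independent, and each $k$ is good with probability at least $p/2$.

It follows that, with probability at least $p/4$, there are at least $pn/4$ good indices. On this event choose good indices $k_1>\dots>k_q$ with gaps greater than $R/\tau+1$ and with $q\ge cn$. Here $c>0$ does not depend on $n$.

**Claim.** *For every $(i_1,\dots,i_q)\in\{0,1\}^q$, some orbit in $Z^*$ lies in $\mathbb A_{i_l}$ at time $(k_l+1)\tau$ for every $l$.*

Start with a crossing of $\mathbb A_{i_1}$ in $\Gamma_{k_1+1}$. Suppose that a crossing of $\mathbb A_{i_l}$ in $\Gamma_{k_l+1}$ has been chosen. By Lemma 8, its preimage at time $k_l\tau$ contains an arc from $\mathcal W$ to the complement of $B_R$.

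If $l<q$, consider the image at time $k_l\tau$ of the disc $\overline B_4$ taken at time $(k_{l+1}+1)\tau$. By (E2), our arc starts in the image of $B_1$. By (E1), it leaves the image of $\overline B_4$. Its initial part therefore pulls back to an arc in $\Gamma_{k_{l+1}+1}$ from $B_1$ to $\partial B_4$. That arc contains crossings of both annuli, and we choose one of $\mathbb A_{i_{l+1}}$.

If $l=q$, our arc meets $Z^*$ by (14). The orbit of an intersection point proves the claim.

The annuli are at distance $1$. Hence, for every large $n$,

$$\mathbb P\big(s(n\tau,1,Z(\omega))\ge2^{cn}\big)\ge p/4 .$$

The upper growth rate in Theorem B is therefore positive with positive probability. If it is positive at $\vartheta_t\omega$ for some $t\ge0$, it is positive at $\omega$. By ergodicity it is positive almost surely. Returning to the coordinates $(x,\dot x)$ changes only the separation constant.

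### 5.5. Failure of local connectedness

The event that $Z(\omega)$ is a locally connected continuum is invariant. Suppose it has probability one.

By the theorems of Carathéodory and Torhorst [Mi, §17], the normalized Riemann map of the unbounded complementary component extends to a continuous surjection $\pi_\omega:S^1\to Z^*(\omega)$. It depends measurably on $\omega$. The maps of the cocycle induce homeomorphisms of the circles of prime ends, and the maps $\pi_\omega$ intertwine the two actions.

Let $M(\omega)<\infty$ be the least number of closed arcs into which $S^1$ can be cut so that their images under $\pi_\omega$ have diameter less than $1$. Choose $M_0$ such that $F=\{M\le M_0\}$ has probability greater than $1-p/2$. Apply §5.4 with this $F$.

Transport the cut points at the $q$ times $(k_l+1)\tau$ to the circle at time $0$. They divide it into at most $qM_0$ closed arcs. At each of these times, the image of such an arc cannot meet both annuli. So each arc realizes at most one word, and the claim gives $2^q\le qM_0$. This is false for large $n$, which completes the proof of Theorem B. ∎
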